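\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\m}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Projectively full ideals and rational singularities]
{Projectively full ideals and rational surface singularities}
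\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrally closed ideals that are projectively equivalent to a given
ideal are indexed by a numerical semigroup. The class is called projectively
full when this semigroup has no gaps. We prove that a normal surface
singularity with algebraically closed residue field is rational if and only
if all of its classes are projectively full. We also show that every gap is
less than twice the arithmetic genus of the singularity, that this bound is
sharp, and that every numerical semigroup occurs on some isolated
hypersurface singularity of dimension two.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be an excellent normal local domain of dimension two whose
residue field $k$ is algebraically closed. We allow any characteristic, and
$A$ need not contain a field. Two nonzero proper ideals $I$ and $J$ are
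\emph{projectively equivalent} if $\ol{I^a}=\ol{J^b}$ for some positive
integers $a$ and $b$, where the bar denotes integral closure. This notion is
due to Samuel \cite{Sa}. McAdam, Ratliff and Sally \cite{MRS}showed that the set $P(I)$ of integrally closed ideals projectively
equivalent to $I$ is a discrete chain.

Ciuperca, Heinzer, Ratliff and Rush \cite{CHRR1,CHRR2,CHRR3} attached to this
chain a numerical semigroup $S(I)\subset\N=\{0,1,2,\dots\}$. They called $I$
\emph{projectively full} if $P(I)=\{\ol{I^n}\mid n\ge1\}$. The class $P(I)$
contains such an ideal exactly when $S(I)=\N$, and then the class is also
called projectively full. On a rational singularity every class is
projectively full; this follows from Lipman's theorem that nef line bundles
on a resolution are generated by global sections \cite[Theorem 12.1]{Li}. On
the other hand, the maximal ideal of a normal surface singularity need not be
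projectively full \cite{CHRR2}. It has remained open, to our knowledge,
which normal surface singularities have only projectively full classes, and
which semigroups occur on the others.

Our main theorem answers the first question.

\begin{thm}[See Theorem \ref{t:main}]\label{i:main}
The following conditions are equivalent.
\begin{enumerate}
\item $A$ is a rational singularity.
\item $P(I)$ is projectively full for every $\m$-primary ideal $I$.
\end{enumerate}
If they fail, then $S(I)=\langle2,3\rangle$ for some $\m$-primary ideal $I$.
\end{thm}

The closest earlier result is Cutkosky's theorem \cite{Cu} that $A$ is
rational if products of integrally closed ideals are integrally closed. As
in that theorem, some hypothesis on the residue field is necessary (Example
\ref{e:Q}). We do not obtain a classification over arbitrary residue fields.

For the second question, write $\Sigma(A)$ for the set of all semigroups
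$S(I)$, and $p_a(A)$ for the arithmetic genus of $A$. A \emph{gap} of a
numerical semigroup $S$ is an element of $\N\setminus S$.

\begin{thm}[See Theorems \ref{t:bound} and \ref{t:all}, Corollaries
\ref{c:full} and \ref{c:sharp}]\label{i:second}
The set $\Sigma(A)$ has the following properties.
\begin{enumerate}
\item It contains $\N$. In fact, $A$ has a projectively full $\m$-primary
ideal.
\item Every gap of every member of $\Sigma(A)$ is at most $2p_a(A)-1$. In
particular, $\Sigma(A)$ is finite. The bound is sharp for each positive value
of $p_a(A)$.
\item Every numerical semigroup belongs to $\Sigma(A)$ for some normal
hypersurface $A=k[[x,y,z]]/(f)$.
\end{enumerate}
\end{thm}

Thus the point from which the chain $P(I)$ has no more gaps, which in
\cite{MRS} depends on $I$, is bounded in terms of the resolution graph alone.

The paper is arranged as follows. Section \ref{s:pre} expresses $S(I)$ in
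terms of the powers of a line bundle. Section \ref{s:quest} proves Theorem
\ref{i:main}, using two results from the later sections. The first, proved in
Section \ref{s:bound}, is a numerical consequence of the presence of a base
point, and it also gives the bound on the gaps. The second, proved in Section
\ref{s:exist}, replaces a line bundle by an $\m$-primary ideal with the same
semigroup.

\section{Preliminaries on projective equivalence}\label{s:pre}

By a \emph{resolution} we mean a projective birational morphism
$X\to\Spec A$, not an isomorphism, with $X$ regular. Every nonzero ideal
becomes invertible on some resolution \cite{Li2}. Let $E$ be the reduced
fiber over $\m$. A \emph{cycle} is a divisor supported on $E$. A line bundle
is \emph{nef} if it has nonnegative degree on each component of $E$, and
\emph{generated} if it is generated by its global sections. A line bundle
that is not generated has a base point which is a closed point of $E$.

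For a cycle $D>0$ put $\chi(D)=\chi(\cO_D)$ and $p_a(D)=1-\chi(D)$. For a
line bundle $\cL$ and positive cycles $D,D'$ we have (see \cite{Li})
\[
\chi(\cL|_D)=\cL D+\chi(D),\qquad \chi(D+D')=\chi(D)+\chi(D')-DD'.
\]
The second formula extends $\chi$ to all cycles. If $\pi$ is the blowing-up
of a closed point of $X$, with exceptional curve $G$, then
\begin{equation}\label{eq:blow}
\chi(\pi^*D+bG)=\chi(D)+b(b+1)/2\qquad(b\in\Z).
\end{equation}
The \emph{arithmetic genus} $p_a(A)=\max_{D>0}p_a(D)$ is a nonnegative
integer that does not depend on $X$ \cite{Wa}. The ring $A$ is a
\emph{rational singularity} if $H^1(\cO_X)=0$. By Artin's criterion, this
holds if and only if $p_a(A)=0$ (\cite{Ar}, \cite[Theorem 27.1]{Li}).

\begin{defn}
(1) For a nonzero proper ideal $I$, let $U(I)$ consist of $0$ and the
positive fractions $a/b$ such that $\ol{I^a}=\ol{J^b}$ for some ideal $J$.
This is an additive monoid which generates the group $\frac1d\Z$ for some
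integer $d\ge1$ (see also Lemma \ref{l:dict}). Put $S(I)=d\,U(I)$.

(2) For a line bundle $\cL$ on a resolution or on a projective curve, put
\[
S(\cL)=\{n\in\N\mid \cL^n\text{ is generated}\}.
\]
This is a submonoid of $\N$. We say that $\cL$ is \emph{eventually generated}
if $\N\setminus S(\cL)$ is finite.
\end{defn}

The next lemma holds for any residue field.

\begin{lem}\label{l:dict}
\begin{enumerate}
\item For every nonzero proper ideal $I$, there is an eventually generated
line bundle $\cL$ on a resolution such that $S(I)=S(\cL)$.
\item Let $Z>0$ be a cycle whose coefficients have greatest common divisor
one, and suppose that $\cO_X(-Z)$ is eventually generated. If
$0<n\in S(\cO_X(-Z))$, then $I=H^0(\cO_X(-nZ))$ is $\m$-primary and
$S(I)=S(\cO_X(-Z))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I\cO_X=\cO_X(-D)$. Then $\ol{I^a}=H^0(\cO_X(-aD))$ for all $a\ge1$. If
$\ol{J^b}=\ol{I^a}$, then $J^b\cO_X$ is a reduction of the invertible ideal
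$\cO_X(-aD)$, so it equals that ideal. Hence $J\cO_X$ is invertible and
equals $\cO_X(-\frac abD)$. Conversely, if $\frac abD$ is integral and
$\cO_X(-\frac abD)$ is generated, then $J=H^0(\cO_X(-\frac abD))$ satisfies
$\ol{J^b}=\ol{I^a}$. Therefore
\[
U(I)=\{\alpha\in\Q_{\ge0}\mid
\alpha D\text{ is integral and }\cO_X(-\alpha D)\text{ is generated}\}.
\]
This monoid contains $1$ and has bounded denominators, so it generates a
group $\frac1d\Z$, and $D/d$ is integral. A submonoid of $\N$ that generates
$\Z$ has finite complement. Thus (1) holds with $\cL=\cO_X(-D/d)$.

In (2) we have $D=nZ$, and $\alpha D$ is integral if and only if
$n\alpha\in\Z$. Hence $nU(I)=S(\cO_X(-Z))$ and $d=n$.
\end{proof}

A cycle $D>0$ is a one-dimensional Gorenstein scheme, projective over an
Artinian quotient of $A$. Its dualizing sheaf $\omega_D$ is invertible, and
$\chi(\omega_D)=-\chi(D)$. For a coherent sheaf $\cF$ on $D$, the module
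$\Hom(\cF,\omega_D)$ is naturally the Matlis dual of $H^1(\cF)$. We call its
elements \emph{functionals} on $H^1(\cF)$. The following is a form of the
automatic adjunction of Catanese, Franciosi, Hulek and Reid \cite{CFHR}.

\begin{lem}\label{l:adj}
Let $\cL$ be a line bundle, let $\cF\subset\cL|_D$ be a subsheaf of finite
colength, and let $\phi\colon\cF\to\omega_D$ be a homomorphism.
\begin{enumerate}
\item If $\phi$ is injective, then its cokernel has finite length. So
$\chi(\cF)\le-\chi(D)$, with equality only if $\phi$ is an isomorphism.
\item Otherwise there is a cycle $0\le D'<D$ such that $\phi$ factors through
the image $\cF'$ of $\cF$ in $\cL|_{D'}$. The functional $\phi$ then factors
through $H^1(\cF')$.
\end{enumerate}
\end{lem}

\begin{proof}
At each generic point of $D$, both $\cF$ and $\omega_D$ are free of rank one
over an Artinian quotient of a discrete valuation ring. This gives (1).
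Neither sheaf has a nonzero subsheaf with finite support. So if
$\ker\phi\ne0$, then $\ker\phi$ contains the socle of $\cF$ at the generic
point of some component $C$. Put $D'=D-C$. The image under $\phi$ of
$\ker(\cF\to\cF')$ has finite support, and hence is zero.
\end{proof}

Finally, suppose that $A$ is complete and $p$ is a smooth closed point of
$E$. Then there is an effective divisor $\Delta_p$ on $X$ whose
scheme-theoretic intersection with $E$ is the reduced point $p$. Indeed, take
a regular system of parameters $u,t$ at $p$ such that $t$ defines $E$, and
let $\Delta_p$ be the closure of the curve germ $u=0$. It is integral and
finite over $A$. Since $A$ is henselian, it has only one closed point.

\section{A question on projectively full ideals}\label{s:quest}

We consider the following question, which is left open by
\cite{CHRR1,CHRR2,CHRR3}.

\begin{quest}
For which $A$ is every projective equivalence class of ideals projectively
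full?
\end{quest}

\begin{thm}\label{t:main}
The following conditions are equivalent.
\begin{enumerate}
\item $A$ is a rational singularity.
\item $S(I)=\N$ for every nonzero proper ideal $I$.
\item $S(I)=\N$ for every $\m$-primary ideal $I$.
\item $S(I)\ne\langle2,3\rangle$ for every $\m$-primary ideal $I$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is the case $p_a(A)=0$ of Theorem
\ref{t:bound}, and (2)$\Rightarrow$(3)$\Rightarrow$(4) is clear.

Suppose that $A$ is not rational. The completion $\widehat A$ is normal and
has the same arithmetic genus. Extension to $\widehat A$ is a bijection on
$\m$-primary ideals that respects products and integral closures. So we may
assume that $A$ is complete. By Proposition \ref{p:nonrat} below, some
resolution carries an eventually generated line bundle $\cM$ with
$S(\cM)\ne\N$. If $n$ is the largest gap of $S(\cM)$, then
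$S(\cM^n)=\langle2,3\rangle$. Theorem \ref{t:real} gives an $\m$-primary
ideal with this semigroup, so (4) fails.
\end{proof}

To construct $\cM$, we need a cycle of positive genus that has a reduced
component, such that the other components support no cycle of positive genus.
A given resolution need not carry such a cycle.

\begin{lem}\label{l:mark}
Assume that $p_a(A)>0$. There exist a resolution $X$, a component $C$ of $E$,
and a possibly empty union $B$ of other components, such that
\begin{enumerate}
\item $p_a(D)\le0$ for every cycle $D>0$ supported on $B$;
\item some cycle $D_0>0$ supported on $B\cup C$ has $p_a(D_0)\ge1$ and
contains $C$ with coefficient one.
\end{enumerate}
\end{lem}

\begin{proof}
Call a triple $(X,B,C)$ \emph{admissible} if it satisfies (1) and $B\cup C$
supports a positive cycle with $p_a\ge1$. Admissible triples exist: on any
resolution, take a minimal set of components that supports such a cycle, and
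let $C$ be one of them.

For an admissible triple, let $g\ge1$ be the maximum of $p_a$ on the positive
cycles supported on $B\cup C$. Let $\nu$ be the least coefficient of $C$ in a
cycle that attains this maximum. By (1), we have $\nu\ge1$. Choose an
admissible triple for which $(\nu,g)$ is lexicographically smallest, and a
cycle $D_0$ that realizes $g$ and $\nu$. We claim that $\nu=1$.

Suppose that $\nu\ge2$. Let $\pi\colon X'\to X$ be the blowing-up of a smooth
point of $E$ that lies on $C$, and let $G$ be its exceptional curve. Denote
strict transforms by a tilde. If $D>0$ contains $C$ with coefficient $a$,
then \eqref{eq:blow} gives
\begin{equation}\label{eq:strict}
p_a(\widetilde D)=p_a(D)-\tbinom a2 .
\end{equation}

\emph{Case 1: $\widetilde B\cup\widetilde C$ supports a positive cycle with
$p_a\ge1$.} Then $(X',\widetilde B,\widetilde C)$ is admissible. Let
$(\nu',g')$ be its invariants. If $D$ is supported on $B\cup C$ and $a>\nu$,
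then
\[
p_a(\widetilde D)\le g-\tbinom a2<g-\tbinom\nu2=p_a(\widetilde D_0).
\]
Hence $\nu'\le\nu$, and so $\nu'=\nu$ by minimality. Now \eqref{eq:strict}
gives $g'\le g-\binom\nu2<g$, a contradiction.

\emph{Case 2: it supports no such cycle.} By \eqref{eq:blow}, the maximum of
$p_a$ on the positive cycles supported on
$\widetilde B\cup\widetilde C\cup G$ is $g$. It is attained by $\pi^*D_0-G$,
which contains $G$ with coefficient $\nu-1$. So
$(X',\widetilde B\cup\widetilde C,G)$ is admissible and has first invariant
at most $\nu-1$. This is again a contradiction.
\end{proof}

\begin{prop}\label{p:nonrat}
If $A$ is complete and not rational, then some resolution carries a line
bundle that is eventually generated but not generated.
\end{prop}

\begin{proof}
Take $X,B,C,D_0$ as in Lemma \ref{l:mark}. Since $\chi(D_0)\le0$, we have
$H^1(\cO_{D_0})\ne0$. Choose a minimal cycle $0<D\le D_0$ with
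$H^1(\cO_D)\ne0$, and a nonzero functional $\phi\colon\cO_D\to\omega_D$. By
Lemma \ref{l:adj} and the minimality of $D$, the map $\phi$ is injective and
$\chi(D)\le0$. So $D$ is not supported on $B$, and it contains $C$ with
coefficient one.

Choose a smooth point $p$ of $E$ on $C$ at which $\phi$ is an isomorphism. On
each component of $E$ outside $B\cup C$, choose a smooth point $q_i$ of $E$.
Put
\[
\cM=\cO_X\Bigl(\Delta_p+\sum_i\Delta_{q_i}\Bigr).
\]
Then $\cM|_D=\cO_D(p)$. Suppose that some section of $\cO_D(p)$ generates it
at $p$. Then $H^1(\cO_D)\to H^1(\cO_D(p))$ is an isomorphism. By duality,
$\phi$ extends to $\cO_D(p)$, and so it vanishes at $p$. This contradicts the
choice of $p$. Hence $p$ is a base point of $\cM$.

The degree of $\cM$ is zero on the components of $B$ and one on all other
components. If $\cM^n$ is not generated, then Proposition \ref{p:base} gives
a cycle $D'>0$ with
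\[
0\le n\,\cM D'\le2p_a(D')-1.
\]
Thus $p_a(D')\ge1$, so $D'$ is not supported on $B$, and $\cM D'\ge1$. It
follows that $n\le2p_a(A)-1$. Therefore $\cM$ is eventually generated.
\end{proof}

Theorem \ref{t:main} fails over $\Q$. The example is of the kind used in
\cite{Cu}.

\begin{ex}\label{e:Q}
Let $A$ be the local ring at the vertex of the cone over the cubic
$C\colon x^3+2y^3+4z^3=0$ over $\Q$. It is not a rational singularity. The
curve $C$ has no rational point, as one sees from $2$-adic valuations. By
Riemann--Roch, it has no line bundle of degree one.

We claim that every class of ideals of $A$ is projectively full. By Lemma
\ref{l:dict}, it suffices to show that an eventually generated line bundle
$\cL$ on a resolution is generated. Every resolution is obtained from the
minimal one by blowing up points. Write $C$ also for the strict transform of
the cubic; then $\cL C\ne1$.

Extend the ground field to $\ol\Q$. If $D>0$ contains $C$ with coefficient
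$a$, then \eqref{eq:blow} gives $\chi(D)\ge3\binom a2$, and $\chi(D)>0$ when
$a=0$. Suppose that $\cL$ has a base point $p$, and take $D$ as in
Proposition \ref{p:base}. By Lemma \ref{l:triv} we have $\cL D\ge1$. Hence
\[
\cL D=1,\qquad\chi(D)=0,\qquad\omega_D\cong\m_p\cL|_D .
\]
It follows that $D=C+D'$ with $C\not\subset\supp D'$, that $\cL C=0$, and
that $D'>0$. By adjunction, $\deg\omega_D|_C=CD'=\chi(D')>0$. But
$\omega_D\to\cL|_D$ is generically an isomorphism, so
$\deg\omega_D|_C\le\cL C=0$. This contradiction proves the claim.
\end{ex}

\section{A bound for the gaps of $S(I)$}\label{s:bound}

We begin by applying the method of the curve embedding theorem of \cite{CFHR}
to exceptional cycles.

\begin{prop}\label{p:base}
Let $\cL$ be a line bundle on a resolution $X$, and let $p\in E$ be a closed
base point of $\cL$. There is a cycle $D>0$ through $p$ such that $p$ is a
base point of $\cL|_D$ and
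\[
\cL D\le2p_a(D)-1 .
\]
If equality holds, then $\omega_D\cong\m_p\cL|_D$.
\end{prop}

\begin{proof}
Suppose that $H^0(\cL|_{jE})\to\cL\otimes k(p)$ is surjective for all
$j\ge1$. The kernels have finite length, so they satisfy the Mittag-Leffler
condition, and the map from the inverse limit is surjective. By the theorem
on formal functions, $p$ is then not a base point of $\cL$. Hence $p$ is a
base point of $\cL|_{jE}$ for some $j$.

Choose $D$ minimal among the positive cycles through $p$ such that $p$ is a
base point of $\cL|_D$. Put $\cF=\m_p\cL|_D$. The connecting homomorphism
\[
\delta\colon\cL\otimes k(p)\to H^1(\cF)
\]
is nonzero. Choose a functional $\phi\colon\cF\to\omega_D$ that does not
vanish on its image.

Suppose that $\phi$ is not injective, and take $D'$ and $\cF'$ as in Lemma
\ref{l:adj}(2). Then the composite $\delta'$ of $\delta$ with
$H^1(\cF)\to H^1(\cF')$ is nonzero. If $p\notin\supp D'$, then $\cF\to\cF'$
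factors through $\cL|_D$, so $\delta'=0$. If $p\in\supp D'$, then
$\cF'=\m_p\cL|_{D'}$ and $\delta'$ is the connecting homomorphism for $D'$,
which is zero by the minimality of $D$. Both cases are impossible.

Thus $\phi$ is injective. Lemma \ref{l:adj}(1) gives
$\cL D+\chi(D)-1\le-\chi(D)$, together with the assertion on equality.
\end{proof}

\begin{lem}\label{l:triv}
An eventually generated line bundle $\cL$ on $X$ is nef, and
$\cL|_D\cong\cO_D$ for every cycle $D>0$ with $\cL D=0$.
\end{lem}

\begin{proof}
The first assertion is clear. If $\cL D=0$, then $\cL$ has degree zero on
each component of $D$. Let $n\in S(\cL)$. Since $k$ is infinite, some section
of $\cL^n$ does not vanish identically on any component of $D$. This section
has no zero on $D$, so $\cL^n|_D$ is trivial. Apply this to two consecutive
elements of $S(\cL)$.
\end{proof}

\begin{thm}\label{t:bound}
For every nonzero proper ideal $I$, the semigroup $S(I)$ contains all
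integers $n\ge2p_a(A)$.
\end{thm}

\begin{proof}
Write $S(I)=S(\cL)$ as in Lemma \ref{l:dict}(1), and let $n$ be a gap. Apply
Proposition \ref{p:base} to $\cL^n$, and let $D$ be the resulting cycle.
Since $\cL^n|_D$ has a base point, it is not trivial. So $\cL D\ge1$ by Lemma
\ref{l:triv}, and
\[
n\le n\,\cL D\le2p_a(D)-1\le2p_a(A)-1.\qedhere
\]
\end{proof}

\section{Existence of ideals with a given semigroup}\label{s:exist}

A line bundle on $X$ need not be of the form $\cO_X(-Z)$ with $Z$ a cycle. It
differs from such a bundle by a curve $H$ that meets $E$ transversally. We
show that, after enough blowing-ups along $H$, this difference has no effect
on the semigroup. Okuma, Watanabe and Yoshida use such blowing-ups along a
curve to construct $p_g$-ideals (\cite{OWY1}, \cite[Theorem 5.1]{OWY2}).
Their construction corresponds to the case $\cM=\cO_X$ below.

\begin{thm}\label{t:real}
Let $\cM$ be an eventually generated line bundle on a resolution $X$. Then
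$S(\cM)=S(I)$ for some $\m$-primary ideal $I$.
\end{thm}

\begin{proof}
For each gap $n$ of $S(\cM)$, choose a closed base point $p_n\in E$ of
$\cM^n$. Choose a cycle $W>0$ with support $E$ such that both $\cO_X(-W)$ and
$\cN=\cM^{-1}(-W)$ are very ample over $A$. By Bertini's theorem on the
reduced curve $E$, there is a section $s\in H^0(\cN)$ whose divisor $H$ meets
$E$ transversally, at smooth points of $E$ different from all the $p_n$. The
scheme $H$ is finite over $A$, and $H\cap E\ne\emptyset$.

For a gap $n$, consider the finite $A$-modules
\[
V_n=H^0(\cO_X(-nW)),\qquad T_n=H^0(\cO_X(-nW)|_{nH}),
\]
and the exact sequence
\begin{equation}\label{eq:res}
0\to H^0(\cM^n)\xrightarrow{\ s^n\ }V_n\xrightarrow{\ \rho_n\ }T_n .
\end{equation}
There are finitely many gaps. So the Artin--Rees lemma gives an integer
$N\ge1$ such that
\begin{equation}\label{eq:AR}
\rho_n(V_n)\cap\m^NT_n\subset\m\,\rho_n(V_n)\qquad\text{for every gap }n.
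\end{equation}

Put $\fb=\cO_X(-H)+\cO_X(-NW)\subset\cO_X$. This is the unit ideal outside
$H\cap E$. At a point of $H\cap E$ it has the form $(u,t^c)$, where $u,t$ is
a regular system of parameters, $u$ defines $H$, and $t$ defines $E$. The
ideal $(u,t^c)$ is integrally closed. Hence so are its powers, by Zariski's
theorem on products of integrally closed ideals in a two-dimensional regular
local ring. We also have
\begin{equation}\label{eq:b}
\fb^n\subset\cO_X(-nH)+\cO_X(-NW).
\end{equation}

At each point of $H\cap E$, blow up $c$ times, always at the point where the
strict transform of $H$ meets the exceptional set. This gives a resolution
$\pi\colon X'\to X$ with $\fb\cO_{X'}=\cO_{X'}(-F)$ and
$\pi_*\cO_{X'}(-nF)=\fb^n$. Moreover, $\pi^*H-F$ is the strict transform of
$H$. Put
\[
Z=\pi^*W+F .
\]
If $G$ is the last exceptional curve over a point of $H\cap E$, then
$ZG=FG=-1$. So the coefficients of $Z$ have greatest common divisor one. By
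Lemma \ref{l:dict}(2), it remains to prove that $S(\cO_{X'}(-Z))=S(\cM)$.

The sheaf $\fb\cN$ is a quotient of $\cO_X\oplus\cN(-NW)$. Hence it is
generated, and so is $(\pi^*\cN)(-F)$. Since
\[
\cO_{X'}(-Z)\cong\pi^*\cM\otimes(\pi^*\cN)(-F),
\]
we obtain $S(\cM)\subset S(\cO_{X'}(-Z))$.

Now let $n$ be a gap of $S(\cM)$, and let
\[
\sigma\in H^0(\cO_{X'}(-nZ))=H^0(\fb^n\cO_X(-nW))\subset V_n .
\]
We have $\cO_X(-W)=J\cO_X$ for the ideal $J=H^0(\cO_X(-W))\subset\m$, and the
scheme $nH$ is affine. Thus \eqref{eq:b} gives
$\rho_n(\sigma)\in J^NT_n\subset\m^NT_n$. By \eqref{eq:AR} and
\eqref{eq:res},
\[
\sigma\in s^nH^0(\cM^n)+\m V_n .
\]
Every element of the right-hand side vanishes at $p_n$, as a section of
$\cO_X(-nW)$. Near $p_n$, the map $\pi$ is an isomorphism and $Z=W$. So $p_n$
is a base point of $\cO_{X'}(-nZ)$, and $n\notin S(\cO_{X'}(-Z))$.
\end{proof}

\begin{cor}\label{c:full}
\begin{enumerate}
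\item $A$ has a projectively full $\m$-primary ideal.
\item Every member of $\Sigma(A)$ is the semigroup of an $\m$-primary ideal.
In particular, $\Sigma(A)=\Sigma(\widehat A)$.
\item If $p_a(A)=1$, then $\Sigma(A)=\{\N,\langle2,3\rangle\}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem \ref{t:real} to $\cO_X$. Part (2) follows from Lemma
\ref{l:dict}(1) and Theorem \ref{t:real}. Part (3) follows from (1) and
Theorems \ref{t:main} and \ref{t:bound}.
\end{proof}

Next we show that each exceptional curve contributes all of its semigroups to
$\Sigma(A)$, however it lies in the resolution.

\begin{prop}\label{p:curve}
Let $C$ be the normalization of a component of the exceptional set of a
resolution, and let $M$ be a line bundle of positive degree on $C$. Then
$S(M)\in\Sigma(A)$.
\end{prop}

\begin{proof}
We may assume that $A$ is complete. Let $g$ be the genus of $C$. After
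blowing up points, we may assume that $C$ is itself a component of $E$ and
that $e=-C^2\ge2g$. We have
\begin{equation}\label{eq:aC}
p_a(aC)=1+a(g-1)-\tbinom a2e ,
\end{equation}
and this is negative for $a\ge2$.

Represent $M$ by a divisor supported at smooth points of $E$. Using the
divisors $\Delta_p$, we obtain a line bundle $\cM$ on $X$ with
$\cM|_C\cong M$ and with degree $2p_a(A)$ on every other component. Clearly
$S(\cM)\subset S(M)$.

If $\cM^n$ is not generated, then Proposition \ref{p:base} gives a cycle
$D>0$ such that $\cM^n|_D$ has a base point and
\[
0\le n\,\cM D\le2p_a(D)-1<2p_a(A).
\]
So $D$ is a multiple of $C$ and $p_a(D)\ge1$. By \eqref{eq:aC} we have $D=C$,
and hence $M^n$ is not generated. Thus $S(\cM)=S(M)$. Since $M$ is eventually
generated, Theorem \ref{t:real} applies.
\end{proof}

\begin{cor}\label{c:sharp}
If a resolution of $A$ has an exceptional curve of geometric genus $g\ge1$,
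then some member of $\Sigma(A)$ has largest gap $2g-1$. The bound of Theorem
\ref{t:bound} is sharp for each positive value of $p_a(A)$.
\end{cor}

\begin{proof}
Let $C$ be the normalization of that curve, and let $p\in C$. The group of
$k$-points of the Jacobian is divisible. So there is a line bundle $M$ of
degree one with $M^{2g-1}\cong\omega_C(p)$. This power has a base point at
$p$, whereas every line bundle of degree at least $2g$ is generated. Now
apply Proposition \ref{p:curve}.

For the last assertion, let $A$ be the local ring at the vertex of
$\bigoplus_{n\ge0}H^0(C,L^n)$, where $C$ is a smooth curve of genus $g$ and
$\deg L\ge2g$. Then $p_a(A)=g$ by \eqref{eq:aC}.
\end{proof}

\begin{thm}\label{t:all}
For every numerical semigroup $S$, there are a normal local domain
$A=k[[x,y,z]]/(f)$ and an $\m$-primary ideal $I$ of $A$ such that $S(I)=S$.
\end{thm}

\begin{proof}
We first find a smooth projective curve $C$ and a line bundle $M$ of positive
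degree with $S(M)=S$. Write $S=\langle a_1,\dots,a_r\rangle$ with $r\ge2$.
Let
\[
P=k[x_1,y_1,\dots,x_r,y_r],\qquad\deg x_i=\deg y_i=a_i .
\]
Let $U\subset\Proj P$ be the complement of the union of the sets
$\{x_i=y_i=0\}$, each of which has codimension two. Since
$\gcd(a_1,\dots,a_r)=1$, near each point of $U$ there is an invertible
Laurent monomial of degree one. Hence $U$ is smooth, $\cO_U(1)$ is
invertible, and $\cO_U(n)=\cO_U(1)^n$.

Choose $N$ such that $P_N$ defines a projective embedding of $\Proj P$. By
Bertini's theorem, $2r-2$ general elements of $P_N$ cut out a smooth
irreducible projective curve $C\subset U$. Put $M=\cO_C(1)$. The quotient $R$
of $P$ by these elements is a complete intersection of dimension two. It has
depth two, so $H^0(C,M^n)=R_n$ for all $n$. This space is zero if
$n\notin S$. On the other hand, $x_i$ and $y_i$ generate $M^{a_i}$. Therefore
$S(M)=S$.

Let $F(x,y,z)=0$ be a reduced plane curve birational to $C$. Choose a form
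$G$ of degree $\deg F+1$ that vanishes at no singular point of this curve,
and put $f=F+G$. In the chart $(x,y,z)=(t,tu,tv)$, the blowing-up of the
maximal ideal of $A=k[[x,y,z]]/(f)$ has the equation
\[
F(1,u,v)+t\,G(1,u,v)=0 .
\]
It is regular along $t=0$, and the same holds in the other two charts. So $A$
is an isolated hypersurface singularity, hence normal, and the blowing-up is
a resolution with exceptional curve $F=0$. The theorem follows from
Proposition \ref{p:curve} and Corollary \ref{c:full}(2).
\end{proof}

\end{document}
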